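\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Out}{{\rm Out}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\NG}{\mathcal{N}}
\newcommand{\EG}{\mathcal{E}}
\newcommand{\BG}{\mathcal{B}}
\parskip=\medskipamount

\begin{document}
\title{Blow-ups of the sphere graph and hyperbolicity in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 20F65, 20F67, 20E36}

\begin{abstract}
For $n\geq 3$, Hamenst\"adt and Hensel found a hyperbolic $\Out(F_n)$-graph
over the free splitting graph on which, if $n=3$, all exponentially growing
automorphisms have positive translation length. We give a short proof of their
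theorem. It rests on the fact that a hyperbolic graph stays hyperbolic when its
vertices are replaced by uniformly hyperbolic graphs, attached by Lipschitz
projections. Neither surgery nor a bounded geodesic image theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{free splitting} of the free group $F_n$ of rank $n\geq 2$ is a minimal
action of $F_n$, with trivial edge stabilizers, on a simplicial tree which is
not a point. It is considered up to equivariant homeomorphism. The \emph{free
splitting graph} has a vertex for each splitting with one orbit of edges, and
two vertices are adjacent if they are collapses of a common splitting. Handel
and Mosher proved that this graph is Gromov hyperbolic \cite{HM13}. They also
determined the elements $\varphi\in\Out(F_n)$ whose \emph{translation length}
$\lim_{j\to\infty} d(x,\varphi^jx)/j$ on it is positive \cite{HM19}.

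For $n\geq 3$ these elements do not include all exponentially growing ones. An
automorphism which preserves a free factor of corank one fixes a vertex, however
it acts on that factor. Bestvina and Feighn used subfactor projections to detect
every exponentially growing automorphism in a finite product of hyperbolic
spaces \cite{BF14b}. Hamenst\"adt and Hensel showed that in rank three one space
is enough. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Theorem 1 of \cite{HH24}]\label{main}
Let $n\geq 3$. The group $\Out(F_n)$ acts on a hyperbolic geodesic metric graph
which maps onto the free splitting graph by an equivariant one-Lipschitz map.
For $n=3$, the translation length of each exponentially growing automorphism on
this graph is positive.
\end{theorem}

The graph used in \cite{HH24} is a graph $\PG_n$ of pairs of spheres in a
connected sum of $n$ copies of $S^1\times S^2$. Our argument yields the
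hyperbolicity of this specific graph as well, for every $n\geq 3$
(Proposition \ref{pairs}).

The proof in \cite{HH24} defines submanifold projections by surgery and studies
normal position along nested surgery sequences. Since surgery paths are
unparameterized quasi-geodesics \cite{HiHo17}, an argument of Webb \cite{We15}
then gives a bounded geodesic image theorem. From this a bounded penetration
property is derived, and a combination theorem of Hamenst\"adt \cite{H16} is
applied. Other bounded geodesic image theorems for free groups appear in
\cite{BF14b,SS12}.

We replace all of these steps by one elementary statement about graphs, which
only asks that the projections be Lipschitz. Let $X$ be a graph. Suppose that
for each vertex $v$ we are given a graph $Y_v$, and a map $p_v$ from the
vertices of $X$ other than $v$ to the vertices of $Y_v$. The \emph{blow-up} $E$
is obtained from the disjoint union of the \emph{fibers} $Y_v$ by adding, for
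each edge $uv$ of $X$, one edge from $p_u(v)\in Y_u$ to $p_v(u)\in Y_v$.
Collapsing the fibers defines a one-Lipschitz map $\Pi:E\to X$. We write $d_v$
for the path metric of $Y_v$.

\begin{theorem}\label{blowup}
Assume that $X$ and all $Y_v$ are connected and $\delta$-hyperbolic, and that
there is an integer $K\geq 1$ with
\begin{equation}\label{lip}
d_v(p_v(u),p_v(u'))\leq K
\quad\text{for every edge $uu'$ of $X$ and every vertex }v\neq u,u'.
\end{equation}
Then $E$ is hyperbolic. Moreover, $d_v(y,y')\leq K\,d_E(y,y')$ for all vertices
$y,y'$ of $Y_v$.
\end{theorem}

The idea is to run Dehn's algorithm in $E$. A loop in $X$ can be shortened
across a short embedded cycle. Each vertex of such a cycle can be bypassed by
going around the other way, so by \eqref{lip} the cycle lifts to a short cycle
in $E$.

Theorem \ref{blowup} is modeled on the fact that a group which is hyperbolic
relative to hyperbolic subgroups is hyperbolic \cite{Fa98,Os06}. The closest
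results we know are the combination theorem of \cite{H16} and Theorem 4.9 of
Abbott, Hume and Osin \cite{AHO20}. The latter treats actions induced from
hyperbolically embedded subgroups, and its proof also uses an isoperimetric
inequality. Looking at the paths which bypass a vertex goes back to Bowditch's
fine graphs \cite{Bo12}, and joining spaces by long edges between projections
is taken from \cite{BBF15}. We apply Theorem \ref{blowup} to the projection by
minimal subtrees used in \cite{BF14b}. The idea of placing the splitting graph
of a corank one factor over each non-separating sphere is that of \cite{HH24}.

Apart from standard background, we use two results, the theorems of Handel and
Mosher mentioned above. Both are also used in \cite{HH24}. No statement of
\cite{HH24} is assumed.

Section \ref{sec:blowup} contains the proof of Theorem \ref{blowup}. In Section
\ref{sec:proj} we verify its hypotheses for the graph of non-separating spheres.
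In Section \ref{sec:actions} we deduce Theorem \ref{main} and compare our graph
with $\PG_n$. We also observe there that the second part of Theorem \ref{main}
fails in every rank $n\geq 4$.

\section{Blow-ups of hyperbolic graphs}\label{sec:blowup}

In this section we prove Theorem \ref{blowup}. Graphs have no loops or multiple
edges and need not be locally finite. Edges have length one unless stated
otherwise, and $\delta$-hyperbolic means that geodesic triangles are
$\delta$-slim. All paths are edge paths, and $|\gamma|$ is the number of edges
of $\gamma$. A path is \emph{closed} if its endpoints coincide. It is a
\emph{$k$-local geodesic} if each subpath with at most $k$ edges is a geodesic.

We need two textbook facts.

\begin{lemma}\label{dehn}
\begin{enumerate}
\item For each $\delta$ there is an integer $k\geq 2$ such that in a
$\delta$-hyperbolic graph, every $k$-local geodesic $\gamma$ from $x$ to $y$
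satisfies $|\gamma|\leq 3d(x,y)$.
\item Let $Z$ be a connected graph with edge lengths in $\{1,\dots,W\}$. If for
some $R$ there is no non-constant closed $R$-local geodesic in $Z$, then $Z$ is
hyperbolic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\delta$ is a positive integer, and we put
$k=12\delta+1$. If $|\gamma|\leq k$ then $\gamma$ is a geodesic. Otherwise we
use that local geodesics are quasi-geodesics \cite[Theorem III.H.1.13]{BH99},
which gives $d(x,y)\geq |\gamma|/2-2\delta\geq|\gamma|/3$.

(2) Every non-constant closed path has a non-geodesic subpath with at most $R$
edges. Replacing it by a geodesic is a homotopy across a loop of length at most
$2RW$, and it reduces the length by at least one. So a closed path of length
$\ell$ can be filled with at most $\ell$ loops of length at most $2RW$. A
geodesic space with such a linear isoperimetric inequality is hyperbolic
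\cite[Theorem III.H.2.9]{BH99}.
\end{proof}

Call an edge of $E$ \emph{vertical} if it lies in a fiber, and
\emph{horizontal} otherwise.

\begin{proof}[Proof of Theorem \ref{blowup}]
We start with the distance estimate. Map the vertices of $E$ to $Y_v$ by the
identity on $Y_v$, and by the constant $p_v(u)$ on $Y_u$ for $u\neq v$. The
endpoints of a horizontal edge over $uv$ have the same image. By \eqref{lip},
the endpoints of any other edge have images at distance at most $K$. So this
map is a $K$-Lipschitz retraction, and the estimate follows.

To prove hyperbolicity, let $k$ be as in Lemma \ref{dehn}(1) and put
\[D=2kK,\qquad W=kD+1,\qquad R=k+3kD.\]
Give every horizontal edge the length $W$. This is a bi-Lipschitz change of the
metric on the connected graph $E$. By Lemma \ref{dehn}(2), it suffices to rule
out a non-constant closed $R$-local geodesic $c$ for the new metric. Suppose
that $c$ exists.

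\emph{Step 1: Vertical subpaths.} A subpath $\gamma$ of $c$ which is contained
in a fiber $Y_v$ is a $k$-local geodesic of $Y_v$. If $y,y'$ are its endpoints,
then
\begin{equation}\label{vertical}
|\gamma|\leq 3d_v(y,y').
\end{equation}
In particular, $c$ itself is not contained in a fiber. Hence its horizontal
edges project to a non-constant closed path in $X$.

\emph{Step 2: A short embedded cycle in $X$.} By Lemma \ref{dehn}(1), the
projected path is not a $k$-local geodesic. Let $v_0,\dots,v_m$ be a shortest
non-geodesic subpath of it, so that $2\leq m\leq k$. Choose a geodesic
$v_m,\dots,v_N=v_0$ in $X$, which may be constant. Then $N-m\leq m-1$.

For $0<i<m$ the paths $v_0,\dots,v_i$ and $v_i,\dots,v_m$ are geodesics. Thus
$v_i$ occurs only once among $v_0,\dots,v_m$. It does not lie on the geodesic
$v_m,\dots,v_N$ either, because
\[d_X(v_0,v_i)+d_X(v_i,v_m)=m>d_X(v_0,v_m).\]
So $v_1,\dots,v_N$ are distinct. Read indices modulo $N$. Going around the
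cycle the other way, we can join $v_{i+1}$ to $v_{i-1}$ by a path with
$N-2<2k$ edges which avoids $v_i$. (If $N=2$, this path is constant.) Now
\eqref{lip} gives
\begin{equation}\label{angle}
d_{v_i}\bigl(p_{v_i}(v_{i-1}),p_{v_i}(v_{i+1})\bigr)\leq D
\quad\text{for all }i.
\end{equation}
Let $\sigma_i$ be a geodesic in $Y_{v_i}$ from the first of these two points to
the second.

\emph{Step 3: A shortcut in $E$.} Let $\alpha$ be the subpath of $c$ which
corresponds to $v_0,\dots,v_m$ and which begins and ends with a horizontal
edge. It runs from $x=p_{v_0}(v_1)$ to $y=p_{v_m}(v_{m-1})$. It consists of $m$
horizontal edges and, for each $0<i<m$, a vertical path with the same endpoints
as $\sigma_i$. By \eqref{vertical} and \eqref{angle} we have
$|\alpha|\leq m+3(m-1)D\leq R$. So $\alpha$ is a geodesic, and the distance
between $x$ and $y$ is at least $mW$.

On the other hand, the paths $\sigma_m,\dots,\sigma_N$ and the horizontal edges
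over the geodesic $v_m,\dots,v_N$ fit together to form a path from $y$ to $x$.
Its length is at most
\[(N-m)W+(N-m+1)D\leq (m-1)W+kD<mW.\]
This is a contradiction.
\end{proof}

\begin{example}
The hypotheses of Theorem \ref{blowup} do not imply a bounded geodesic image
property. Let $X$ be a ray with endpoint $v$, let $Y_v$ be a copy of $X$ with
$p_v$ the inclusion, and let all other fibers be points. Then \eqref{lip} holds,
but geodesics far from $v$ have arbitrarily large image under $p_v$.
\end{example}

\section{Projections to corank one free factors}\label{sec:proj}

The goal of this section is to produce the data $X,Y_v,p_v$ for $\Out(F_n)$.

Let $M$ be the connected sum of $n$ copies of $S^1\times S^2$. By a
\emph{sphere} we mean an isotopy class of essential embedded $2$-spheres in
$M$. The \emph{sphere graph} $\SG_n$ has the spheres as vertices, and distinct
spheres are adjacent if they have disjoint representatives. The lifts of a
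sphere $S$ to the universal cover are dual to a free splitting $T_S$, and
$S\mapsto T_S$ identifies $\SG_n$ with the free splitting graph
\cite[Lemma 2]{AS11}.

For a free group $A$ of finite rank at least two, let $\FS(A)$ be the graph of
all free splittings of $A$, in which two splittings are adjacent if one
collapses to the other. Choosing a one-edge collapse of each vertex of a path
shows that on one-edge splittings of $F_n$ we have
\begin{equation}\label{compare}
d_{\SG_n}\leq d_{\FS(F_n)}\leq 2d_{\SG_n}.
\end{equation}
In particular, $\SG_n$ and $\FS(F_n)$ are equivariantly quasi-isometric.

\begin{theo}[\cite{HM13}]\label{hyp}
For every free group $A$ of finite rank at least two, the graph $\FS(A)$ is
connected and hyperbolic.
\end{theo}

From now on let $n\geq 3$, and let $\NG_n\subset\SG_n$ be the subgraph spanned
by the non-separating spheres. The next lemma and its proof are as in
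\cite[Section 2]{HH24}.

\begin{lemma}\label{nonsep}
Every vertex of $\SG_n$ is within distance one of $\NG_n$, and any two vertices
of $\NG_n$ are joined by a geodesic of $\SG_n$ which lies in $\NG_n$. Hence
$\NG_n$ is connected and hyperbolic.
\end{lemma}
\begin{proof}
Each side of a separating sphere is a once punctured connected sum of at least
one copy of $S^1\times S^2$, so it contains a non-separating sphere. This gives
the first claim. For the second, take a geodesic $(S_i)$ with the given
endpoints and with as few separating spheres as possible. If $S_i$ separates,
then $S_{i-1}$ and $S_{i+1}$ lie on the same side of it, as their distance is
two. Replacing $S_i$ by a non-separating sphere on the other side contradicts
our choice. The last claim now follows from Theorem \ref{hyp}.
\end{proof}

A sphere $S$ is non-separating exactly if $T_S$ is the Bass--Serre tree of a
decomposition $F_n=A*\langle t\rangle$, viewed as an HNN-extension of $A$ over
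the trivial group. We call $A$ a \emph{vertex group} of $S$. It is well defined
up to conjugation, and every free factor of corank one arises in this way. The
following fact is well known.

\begin{lemma}\label{unique}
Let $S,S'$ be non-separating spheres. If a vertex group $A$ of $S$ fixes a
point of $T_{S'}$, then $S=S'$.
\end{lemma}
\begin{proof}
The group $A$ lies in a vertex group $A'$ of $S'$. By the Kurosh subgroup
theorem it is a free factor of $A'$, and as the ranks agree, $A=A'$. So the two
trees come from decompositions $F_n=A*\langle t\rangle=A*\langle u\rangle$. Both
have the vertex set $F_n/A$, and their edges are the pairs $\{gA,gtA\}$ and
$\{gA,guA\}$, respectively. It suffices to show that $u\in At^{\pm1}A$.

Express $u$ in a basis of $A$ together with $t$. After multiplying on both
sides by elements of $A$, we may assume that the reduced word $u$ begins and
ends with $t^{\pm 1}$. Write it without cancellation as $wzw^{-1}$, with $z$
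cyclically reduced. To the rose of $A$ attach an arc labeled $w$, and at the
end of this arc a loop labeled $z$. The resulting graph is folded in the sense
of Stallings \cite{St83}, and it represents $\langle A,u\rangle=F_n$. Hence it
has only one vertex, which means that $u=t^{\pm1}$.
\end{proof}

For a non-separating sphere $S$ with vertex group $A$, put $Y_S=\FS(A)$. If $A$
acts on a tree $T$ without a fixed point, let $T^A$ be the unique minimal
$A$-invariant subtree. If $T$ is a free splitting of $F_n$, then $T^A$ is a free
splitting of $A$. So by Lemma \ref{unique} we can define
\[p_S(S')=(T_{S'})^A\in Y_S\qquad\text{for every non-separating sphere }S'\neq S.\]

The group $A$ is its own normalizer, and inner automorphisms of $A$ act
trivially on $\FS(A)$. Hence $Y_S$ and $p_S$ are canonically independent of the
choice of $A$ in its conjugacy class. Each $\varphi\in\Out(F_n)$ induces
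isomorphisms $Y_S\to Y_{\varphi S}$, and these define an action on the union of
the graphs $Y_S$ with $\varphi(p_S(S'))=p_{\varphi S}(\varphi S')$. If $\varphi$
preserves the conjugacy class of $A$, then it fixes $S$ by Lemma \ref{unique},
and it acts on $Y_S$ through its restriction $\varphi|_A\in\Out(A)$.

\begin{lemma}\label{lipschitz}
If $S_1,S_2$ are adjacent in $\NG_n$ and distinct from $S$, then $p_S(S_1)$ and
$p_S(S_2)$ have distance at most two in $Y_S$.
\end{lemma}
\begin{proof}
Let $T$ be a free splitting with collapse maps $f_i:T\to T_{S_i}$ $(i=1,2)$.
The group $A$ fixes no point of $T_{S_i}$, and hence no point of $T$. Images and
preimages of subtrees under a collapse are subtrees. By minimality, $f_i(T^A)$
contains $(T_{S_i})^A$, and the preimage of $(T_{S_i})^A$ contains $T^A$. So
$f_i$ restricts to a collapse of $T^A$ onto $p_S(S_i)$. Thus both projections
are equal or adjacent to $T^A$.
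\end{proof}

\section{Actions of $\Out(F_n)$ on hyperbolic graphs}\label{sec:actions}

We now combine the two previous sections. Let $\EG_n$ be the blow-up of $\NG_n$
with fibers $Y_S$ and projections $p_S$. It is an $\Out(F_n)$-graph, and
$\Pi:\EG_n\to\NG_n\subset\SG_n$ is equivariant and one-Lipschitz. All fibers
are isomorphic to $\FS(F_{n-1})$. By Theorem \ref{hyp} and Lemmas \ref{nonsep}
and \ref{lipschitz}, Theorem \ref{blowup} applies with $K=2$. This proves

\begin{theo}\label{En}
For $n\geq 3$ the graph $\EG_n$ is hyperbolic, and each inclusion
$Y_S\to\EG_n$ is a $2$-bi-Lipschitz embedding on vertices.
\end{theo}

To find elements of positive translation length we use attracting laminations,
for which we refer to Sections 2.6, 3.1 and 3.2 of \cite{BFH00}. An element
$\varphi\in\Out(F_n)$ has finitely many attracting laminations. It permutes
them and shares them with its positive powers, and it has at least one exactly
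if it grows exponentially. An attracting lamination $\Lambda$ is the closure of
a birecurrent non-periodic line which has an attracting neighborhood for some
power of $\varphi$. There is a smallest conjugacy class of free factors which
carries $\Lambda$, called its \emph{support}. The support has rank at least two,
since a cyclic factor only carries a periodic line. If the support is the whole
group, then $\Lambda$ \emph{fills}.

\begin{theo}[Theorem 1.1(1) of \cite{HM19}]\label{lox}
Let $A$ be a free group of finite rank at least two. An element of $\Out(A)$
has positive translation length on $\FS(A)$ if and only if one of its
attracting laminations fills.
\end{theo}

In rank two this is the classical fact that the hyperbolic elements of
${\rm GL}(2,\mathbb{Z})$ are the ones which act loxodromically on the Farey
graph.

\begin{proposition}\label{translation}
If $\varphi\in\Out(F_n)$ has an attracting lamination $\Lambda$ whose support
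has rank at least $n-1$, then $\varphi$ has positive translation length on
$\EG_n$.
\end{proposition}
\begin{proof}
If $\Lambda$ fills, then $\varphi$ has positive translation length on $\SG_n$
by Theorem \ref{lox}. The same holds on $\EG_n$ because $\Pi$ is equivariant
and one-Lipschitz.

Otherwise the support is the conjugacy class of a vertex group $A$ of a
non-separating sphere $S$. Some positive power $\psi$ of $\varphi$ preserves
$\Lambda$, and hence this conjugacy class. Intersecting an attracting
neighborhood with the space of lines of $A$ shows that $\Lambda$ is an
attracting lamination of $\psi|_A$. It fills $A$, since free factors of $A$ are
free factors of $F_n$. By Theorem \ref{lox}, $\psi$ has positive translation
length on $Y_S=\FS(A)$. By Theorem \ref{En} it has positive translation length
on $\EG_n$, and therefore so does $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
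If $n=3$, then every exponentially growing automorphism satisfies the
assumption of Proposition \ref{translation}. Thus $\EG_n$ has all the required
properties, except that the image of $\Pi$ is the coarsely dense subgraph
$\NG_n$. (This is also the image of the projection in \cite{HH24}.)

To obtain a surjection, attach to each vertex $x$ of $\EG_n$ its own copy of
the subgraph of $\SG_n$ spanned by the vertices within distance two of
$\Pi(x)$, by identifying the center with $x$. Call the resulting graph $\BG_n$.
The action extends to $\BG_n$, and $\Pi$ extends by the inclusions to an
equivariant one-Lipschitz map $\BG_n\to\SG_n$. By Lemma \ref{nonsep}, every
vertex and every edge is in the image. The inclusion $\EG_n\to\BG_n$ is
equivariant and isometric, with coarsely dense image. So $\BG_n$ is hyperbolic,
and translation lengths are unchanged.
\end{proof}

If one prefers $\FS(F_n)$ as the target, one subdivides each edge of $\EG_n$
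once and attaches balls of radius four in $\FS(F_n)$ instead.

We next compare $\EG_n$ with the graph of Hamenst\"adt and Hensel. For a
non-separating sphere $S$, let $M(S)$ be the manifold obtained by cutting $M$
along $S$ and capping off with two balls. The vertices of $\PG_n$ are the
ordered pairs $(S,S')$ of adjacent vertices of $\NG_n$. The pair $(S,S')$ is
joined to $(S',S)$. It is also joined to $(S,S'')$ whenever $S'$ and $S''$
become equal or adjacent in the sphere graph of $M(S)$. Passing to the first
entry is an equivariant one-Lipschitz map $\PG_n\to\SG_n$.

\begin{proposition}\label{pairs}
The map $f(S,S')=p_S(S')$ is an equivariant quasi-isometry $\PG_n\to\EG_n$.
Hence $\PG_n$ is hyperbolic for all $n\geq 3$, and exponentially growing
automorphisms of $F_3$ have positive translation length on $\PG_3$.
\end{proposition}
\begin{proof}
Let $A=\pi_1(M(S))$ be a vertex group of $S$. In the universal cover of $M$,
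consider the component of the preimage of $M-S$ which is stabilized by $A$. The
lifts of $S'$ in this component span an $A$-invariant subtree of $T_{S'}$,
namely the tree dual to $S'\subset M(S)$. It has one orbit of edges and no fixed
point, so it is minimal. Thus $f(S,S')$ is the one-edge splitting of $A$
defined by $S'\subset M(S)$.

Every one-edge splitting of $A$ arises in this way. Indeed, a sphere in $M(S)$
can be moved off the two balls, and if it separates, we can arrange that the
balls lie on opposite sides. It is then non-separating in $M$.

It follows that $f$ has coarsely dense image. By \eqref{compare}, applied to
$A$, the map $f$ is $2$-Lipschitz, and two pairs with first entry $S$ whose
images have distance $\ell$ in $Y_S$ are joined in $\PG_n$ by a path of length
at most $\ell+1$. Furthermore, each horizontal edge of $\EG_n$ is the image of
an edge from some $(S,S')$ to $(S',S)$. Lifting the horizontal edges and the
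vertical segments of a geodesic one after the other, we obtain
$d_{\PG_n}(x,y)\leq 2d_{\EG_n}(f(x),f(y))+1$.
\end{proof}

It is conjectured in the introduction of \cite{HH24} that in every rank there
is a hyperbolic $\Out(F_n)$-graph on which all exponentially growing
automorphisms have positive translation length. A standard centralizer argument
shows that this is not possible for $n\geq 4$.

\begin{example}\label{rankfour}
Write $F_n=\langle a,b\rangle*\langle a',b'\rangle*C$. Consider the involutions
\[s_1:(a,b)\mapsto(a^{-1},ab),\qquad s_2:(a,b)\mapsto(b^{-1}a,b^{-1}),\]
extended by the identity on the other two factors. The product $\beta=s_1s_2$
acts on the abelianization of $\langle a,b\rangle$ with determinant $1$ and
trace $-3$, so it grows exponentially. Let $\beta'$ be defined in the same way
with $a',b'$ in place of $a,b$.

Suppose that $\beta$ and $\beta'$ both have positive translation length on a
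hyperbolic geodesic $\Out(F_n)$-space. Since $\beta$ and $s_1$ commute with
$\beta'$, they fix each of the two fixed points of $\beta'$ on the Gromov
boundary. These points are therefore the attracting and the repelling point of
$\beta$. But $s_1\beta s_1^{-1}=\beta^{-1}$, so $s_1$ exchanges them, a
contradiction.
\end{example}

\end{document}
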